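\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry,amsthm,amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Lip}{\operatorname{Lip}}

\begin{document}

\title{The Exact Regularity Threshold for Rough Differential Equations Driven by $G$-Brownian Motion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Geng, Qian and Yang showed that, outside a single set of capacity zero, the sample paths of $G$-Brownian motion drive all rough differential equations with $C_b^3$ coefficients, and they identified the solutions with those of stochastic differential equations. We determine exactly how much smoothness is needed. The answer is a necessary and sufficient integral test on the modulus of continuity of the derivative of the vector fields. It depends on $G$ only through the largest rank $r$ of an admissible covariance matrix, and it is different for $r=1$, $r=2$ and $r\geqslant3$. When the test holds, all equations of the class are uniquely solvable outside one set of capacity zero, their Wong--Zakai approximations converge, and they agree with the corresponding It\^o equations. When it fails, uniqueness fails on a set of capacity one. For classical Brownian motion this closes, in every dimension, the gap left by Davie's uniqueness theorem and counterexample.
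\end{abstract}

\section{Introduction}

The $G$-expectation of Peng \cite{Peng} describes a noise whose covariance is only known to lie in a set $\Sigma$ of matrices. By the work of Denis, Hu and Peng \cite{DHP}, it is the upper expectation of a family of martingale laws, which are in general mutually singular. Statements about sample paths are therefore made quasi-surely, that is, outside a set neglected by all these laws. Peng's calculus solves stochastic differential equations (SDEs) one at a time, and the exceptional set changes with the equation.

Lyons' theory of rough paths \cite{Lyons} removes this dependence. Geng, Qian and Yang \cite[Theorem 4.4]{GQY} proved that $G$-Brownian motion $B$ quasi-surely has a canonical enhancement $\mathbf B$ as a geometric rough path. Outside one set of capacity zero, every rough differential equation (RDE)
\begin{equation}\label{RDE}
dY_t=b(Y_t)\,dt+h(Y_t)\,d\langle B\rangle_t+V(Y_t)\,d\mathbf B_t
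\end{equation}
with $C_b^3$ coefficients then has a unique solution. They also proved that this solution is the solution of an SDE with a corrected drift \cite[Theorem 5.2]{GQY}. Peng and Zhang \cite{PZ1,PZ2} passed to H\"older topologies and obtained rates for the Wong--Zakai approximation.

For classical Brownian motion, Davie \cite[Theorem 4.10]{Davie} showed that almost surely uniqueness holds for all $V$ with Lipschitz derivative; see \cite[Chapters 10 and 17]{FV} for semimartingales. In the other direction, he constructed, for almost every path of a six-dimensional Brownian motion, vector fields of class $C^{2-\varepsilon}$ for which uniqueness fails \cite[Section 4]{Davie}. The order of the quantifiers matters here: for one fixed It\^o equation, $C^{1+\varepsilon}$ is enough \cite{Davie,LY}. To our knowledge these are the best available results. They leave open where the threshold lies, and whether it is the same in low dimensions.

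The aim of this paper is to answer both questions for every $G$. By a \emph{modulus} we mean a concave nondecreasing function $\omega:[0,\infty)\to[0,\infty)$ with $\omega(1)=1$ and $\omega(u)\leqslant Cu^\beta$ on $[0,1]$ for some $\beta\in(0,1]$. The H\"older bound is the usual assumption for the existence of solutions. Let $r$ be the largest rank of a matrix in $\Sigma$, and put
\[
\Lambda(u)=\int_u^1\frac{\omega(v)}{v^2}\,w_r(v)\,dv,\qquad
w_r(v)=\begin{cases}\sqrt v,&r=1,\\ 1/\log(e/v),&r=2,\\ 1,&r\geqslant3.\end{cases}
\]
Our main result (Theorems \ref{unique} and \ref{main}) is the following. \emph{Quasi-surely, uniqueness holds simultaneously for all equations \eqref{RDE} with bounded Lipschitz $b,h$ and with $V\in C_b^1$ satisfying $|DV(x)-DV(y)|\leqslant C\omega(|x-y|)$, if and only if}
\begin{equation}\label{crit}
\int_0^{1/2}\frac{du}{u\,\Lambda(u)}=\infty.
\end{equation}
Under \eqref{crit} the Wong--Zakai approximations converge and the relation between SDEs and RDEs remains valid (Theorem \ref{SDE}). For $r\geqslant3$ the test is equivalent to $\int_0du/(\omega(u)\log\frac1u)=\infty$. Some examples, with $\omega$ prescribed near $0$ up to a constant factor, are these.
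\[
\begin{array}{c|c|c}
r&\omega(u)&\text{uniqueness holds if and only if}\\ \hline
1&u^{a}&a\geqslant1/2\\
2&u\,(\log\frac1u)^a&a\leqslant1\\
\geqslant3&u\,(\log\log\frac1u)^a&a\leqslant1
\end{array}
\]
Thus a log-Lipschitz derivative is enough in the plane, but not in space.

The dependence on $r$ comes from recurrence, and is invisible to H\"older and variation norms. Indeed, $w_r(v)$ is the order of the probability that an $r$-dimensional Brownian motion, started at distance $2v$ from the origin, avoids the ball of radius $v$ up to time $v$. For $r=2$ we need a quantitative form of recurrence which holds for all planar martingales, including degenerate ones. We derive it from the Calder\'on--Zygmund inequality.

The dyadic recursion and the hitting time argument in our uniqueness proof follow Davie \cite{Davie}, and for $r\geqslant3$ that proof is a refinement of his. The idea of building a counterexample from a linear equation fitted to the sample path is also his. The regularized logarithm of the distance between two solutions is familiar from \cite{CDL}, and the use of flows for $r=1$ goes back to Doss \cite{Doss} and Sussmann \cite{Sussmann}. Lemma \ref{besov} is a local form of the critical Besov regularity of the Brownian rough path (see \cite{FS}). Our planar estimates are related to the theorem of Schapira and Young \cite{SY} that the total winding number of an $n$-step planar random walk has mean of order $n\log\log n$.

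Section 2 contains preliminaries. Section 3 gives the sample path estimates. Uniqueness is proved in Section 4, the relation with SDEs in Section 5, and the necessity of \eqref{crit} in Section 6. The letters $c,C$ denote positive constants which may change from line to line. In pathwise arguments they may depend on the path.

\section{Preliminaries on $G$-Brownian Motion and Rough Differential Equations}

\subsection{$G$-Brownian Motion and Its Enhancement}

Let $\Sigma\neq\{0\}$ be a compact convex set of nonnegative definite $d\times d$ matrices, and let $G(A)=\frac12\sup_{\Gamma\in\Sigma}\operatorname{tr}(A\Gamma)$. Let $B$ be the coordinate process on $C_0([0,1];\R^d)$. We use the following standard facts \cite{DHP,Peng}. The $G$-expectation is the upper expectation of a family $\mathcal P$ of laws. Under each $P\in\mathcal P$, with the usual augmented filtration $(\F_t)$, the process $B$ is a continuous martingale with $\langle B\rangle_t-\langle B\rangle_s\in(t-s)\Sigma$, and the $G$-It\^o integrals agree with the classical ones. For $\Gamma\in\Sigma$, the law $P_\Gamma$ of Brownian motion with covariance $\Gamma$ belongs to $\mathcal P$. The capacity of a Borel set $A$ is $\sup_{P\in\mathcal P}P(A)$.

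By convexity, the range of a matrix of maximal rank in $\Sigma$ contains the ranges of all the others. Hence $B$ quasi-surely lives in a fixed subspace of dimension $r$.

Let $\D_j$ be the set of dyadic intervals of length $2^{-j}$ in $[0,1]$, and $\D_j(U)$ the set of those contained in an interval $U$. We call $j$ their level. For $I=[s,t]$ we write $I^-=s$ and $Y_I=Y_{s,t}=Y_t-Y_s$. Let $B^n$ be the piecewise linear interpolation of $B$ along $\D_n$, and $\mathbf B^n$ its enhancement by iterated integrals.

\begin{thm}[{\cite[Theorem 4.4, Proposition 4.6]{GQY}, \cite[Section 3.2]{PZ2}}]\label{lift}
Quasi-surely, $\mathbf B^n$ converges in the $\alpha$-H\"older rough path metric, for every $\alpha\in(\frac13,\frac12)$, to $\mathbf B=(B,\mathbb B)$, where $\mathbb B_{s,t}=\int_s^tB_{s,u}\otimes dB_u+\frac12\langle B\rangle_{s,t}$.
\end{thm}

\subsection{Rough Differential Equations}

A function $f$ is called \emph{$\omega$-continuous} if $|f(x)-f(y)|\leqslant C\omega(|x-y|)$.

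\begin{defn}
The class $\mathcal C_\omega$ consists of all triples $(b,h,V)$ of coefficients, on any $\R^N$, such that $b,h,V,DV$ are bounded, $DV$ is $\omega$-continuous, and $b,h$ are Lipschitz if $r=1$ and $\omega$-continuous if $r\geqslant2$.
\end{defn}

Bounded Lipschitz drifts are allowed in every case. We use Davie's notion of solution in its H\"older form. Write $(DV\,V)\mathbb B=\sum_{k,l}DV_l\,V_k\,\mathbb B^{kl}$ and
\begin{equation}\label{rem}
\cR_{s,t}=Y_{s,t}-b(Y_s)(t-s)-h(Y_s)\langle B\rangle_{s,t}-V(Y_s)B_{s,t}-(DV\,V)(Y_s)\mathbb B_{s,t}.
\end{equation}

\begin{defn}
A continuous path $Y$ is a \emph{solution} of \eqref{RDE} if $\cR_{s,t}=o(t-s)$ uniformly as $t-s\to0$. It is a \emph{dyadic solution} if $|\cR_I|\leqslant C|I|^{1+\delta}$ for some $C,\delta>0$ and all dyadic intervals $I$.
\end{defn}

The next standard estimate shows that every solution is a dyadic solution.

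\begin{lem}\label{apriori}
Let $(b,h,V)\in\mathcal C_\omega$, and choose $\alpha<\frac12$ with $\theta=(2+\beta)\alpha>1$. Every solution on a subinterval of $[0,1]$ satisfies $|\cR_{s,t}|\leqslant C(t-s)^\theta$. The constant depends only on $\alpha$, $\beta$, the coefficients, the Lipschitz constant of $\langle B\rangle$ and the $\alpha$-H\"older norm of $\mathbf B$. The same holds with $\mathbf B^n$ in place of $\mathbf B$.
\end{lem}

\begin{proof}
Let $t-s=2\tau$ and $u=s+\tau$. Then $|Y_{s,u}|^\beta\leqslant C\tau^{\alpha\beta}(1+\tau^{-\alpha}|\cR_{s,u}|)$. Comparing $Y_u$ with $Y_s+V(Y_s)B_{s,u}$ gives
\[
|V(Y_u)-V(Y_s)-(DV\,V)(Y_s)B_{s,u}|\leqslant C(|\cR_{s,u}|+\tau^{\alpha(1+\beta)}).
\]
By Chen's identity, $|\cR_{s,t}|\leqslant(1+C\tau^\alpha)|\cR_{s,u}|+|\cR_{u,t}|+C\tau^\theta$. So $a(\tau)=\sup_s|\cR_{s,s+\tau}|/\tau$ satisfies $a(2\tau)\leqslant(1+C\tau^\alpha)a(\tau)+C\tau^{\theta-1}$. Since $a(0+)=0$, iteration gives $a(\tau)\leqslant C\tau^{\theta-1}$.
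\end{proof}

We also use the basic bound for rough integrals \cite[Chapter 10]{FV}. If $\xi$ is a geometric $\alpha$-H\"older rough path with homogeneous norm $\|\xi\|_\alpha$, and $\eta\in(0,1]$ satisfies $(2+\eta)\alpha>1$, then
\begin{equation}\label{roughint}
\Big|\int_s^tf(\xi)\circ d\xi\Big|\leqslant C\|f\|_{C_b^{1,\eta}}(1+\|\xi\|_\alpha)^3(t-s)^\alpha.
\end{equation}

Finally we put \eqref{crit} in discrete form. Let $\ell_j=2^j\omega(2^{-j})$. Concavity and the H\"older bound give
\begin{equation}\label{ell}
1\leqslant\ell_j\leqslant\ell_{j+1}\leqslant2\ell_j,\qquad\omega(u)\leqslant\ell_j(u+2^{-j}),\qquad\sum_j(j+1)2^{-j}\ell_j<\infty.
\end{equation}
For $K=2^n$ define
\[
\Lambda_K=\sum_{j=0}^K2^{-j/2}\ell_j\quad(r=1),\qquad\Lambda_K=\sum_{m=0}^n\ell_{2^m}\quad(r=2),\qquad\Lambda_K=K\ell_K\quad(r\geqslant3).
\]
Since $\Lambda(2^{-K})$ is comparable to $\sum_{j\leqslant K}\ell_jw_r(2^{-j})$, we have $c\Lambda_{K/2}\leqslant\Lambda(2^{-K})\leqslant C\Lambda_K$. By Cauchy condensation, \eqref{crit} is equivalent to
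\begin{equation}\label{dcrit}
\sum_n2^n/\Lambda_{2^n}=\infty.
\end{equation}

\section{Sample Paths of $G$-Brownian Motion at the Critical Roughness}

In this section we add two estimates to Theorem \ref{lift}. The first holds for every $G$, and the second is special to the plane. Put
\[
x_I=|B_I|+|\mathbb B_I|^{1/2}+|I|^{1/2},\qquad q_j(U)=\sum_{I\in\D_j(U)}x_I^2.
\]

\begin{lem}\label{besov}
Quasi-surely there is a finite $C$ such that, for all $j\geqslant0$ and all intervals $U\subset[0,1]$,
\begin{equation}\label{A}
q_j(U)\leqslant C\big(|U|+(j+1)2^{-j}\big).
\end{equation}
\end{lem}

\begin{proof}
Fix $P\in\mathcal P$. The Burkholder--Davis--Gundy (BDG) inequality has constant $O(\sqrt q)$ in $L^q$. It gives $\E[x_I^{2q}|\F_{I^-}]\leqslant(Cq|I|)^q$ for $q\geqslant1$, and hence $\E[\exp(cx_I^2/|I|)|\F_{I^-}]\leqslant e$. Therefore the sum of $x_I^2$ over $p$ consecutive intervals of $\D_j$ exceeds $c^{-1}2^{-j}(p+2j)$ with probability at most $e^{-2j}$. There are at most $4^j$ such strings, so the Borel--Cantelli lemma applies.
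\end{proof}

In the next three statements, $X$ is a continuous martingale in $\R^2$, on any filtered probability space, with $X_0=0$ and $d[X]_t\leqslant dt$, where $[X]=\operatorname{tr}\langle X\rangle$. No ellipticity is assumed and all constants are absolute. Stochastic integrals with a parameter are taken jointly measurable. Let $\mathbb D(x,u)$ be the open disc with centre $x$ and radius $u$. Define the occupation measure and a predictable maximal density by
\[
\mu_t=\int_0^t\delta_{X_s}\,d[X]_s,\qquad D_t^k=\sup_{u\geqslant2^{-k}}u^{-2}\mu_t(\mathbb D(X_t,u)).
\]
The following lemma is the form of recurrence that we need.

\begin{lem}\label{recur}
For $\lambda\geqslant1$ and integers $k\geqslant1$, we have $\E\int_0^1\mathbf 1_{\{D_t^k\leqslant\lambda\}}d[X]_t\leqslant C(\lambda/k)^2$.
\end{lem}

\begin{proof}
Prolonging $X$ by a Brownian motion and changing time, we may assume $[X]_t=t$. Let $F(\lambda,k)\leqslant1$ be the supremum of the left side over all such $X$. It is nonincreasing in $k$.

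(1) We first show that $F(\lambda,k)\leqslant C(\lambda/k)^{1/4}$. Let $\phi$ be smooth and radial, equal to $1$ for $|x|\leqslant\frac12$ and to $0$ for $|x|\geqslant1$. Put $Q(x)=\sum_{j=1}^k\phi(2^jx)$. The gradients of the summands live on disjoint annuli, so $\int|\nabla Q\cdot e|^2=c_0k|e|^2$ for all $e\in\R^2$. Also $\|Q\|_{L^1}\leqslant C$. The Fourier transform of $D^2Q$ is bounded uniformly in $k$, and $|D^3Q(x)|\leqslant C|x|^{-3}$. By the Calder\'on--Zygmund theorem \cite[Chapter II]{Stein}, convolution with $D^2Q$ maps finite measures to weak $L^1$, uniformly in $k$.

Let $a_t=\mathbf 1_{\{D_t^k\leqslant\lambda\}}$ and
\[
M(z)=\int_0^1\nabla Q(X_t-z)\cdot dX_t,\qquad M'(z)=\int_0^1a_t\nabla Q(X_t-z)\cdot dX_t.
\]
By It\^o's formula, $M(z)=Q(X_1-z)-Q(-z)-\frac12\int_0^1D^2Q(X_t-z):d\langle X\rangle_t$. Hence the set $\{|M|>L\}$ has $P\otimes dz$-measure at most $C/L$. By the It\^o isometry its measure is also at most $c_0k/L^2$. Integrating in $L$, we obtain $\E\int|M|^{4/3}dz\leqslant Ck^{1/3}$.

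Let $\nu=\int_0^1a_t\delta_{X_t}dt$ and $1\leqslant j\leqslant k$. At every time $t$ with $a_t=1$ and $X_t\in\mathbb D(z,2^{-j})$, we have $\mu_t(\mathbb D(z,2^{-j}))\leqslant\mu_t(\mathbb D(X_t,2^{1-j}))\leqslant4\lambda4^{-j}$. It follows that $\nu(\mathbb D(z,2^{-j}))\leqslant4\lambda4^{-j}$. The quadratic variation of $M'(z)$ is therefore at most $C\lambda k$, and its integral over $z$ is at most $c_0k$. By BDG, $\E\int|M'|^4dz\leqslant C\lambda k^2$. The isometry and H\"older's inequality now give
\[
c_0k\,\E\int_0^1a_t\,dt=\E\int MM'\,dz\leqslant Ck^{1/4}(\lambda k^2)^{1/4},
\]
which is the claim.

(2) We now improve the exponent. If $|t-t'|\leqslant4^{-k}$ and $|X_t-X_{t'}|\leqslant2^{-k}$, then $D_{t'}^k\leqslant4D_t^k+1$. For $J\in\D_{4k}$, let $H_J$ be the event that the oscillation of $X$ on $J$ exceeds $2^{-k}$. Doob's inequality gives $P(H_J)\leqslant C4^{-k}$. Let $D^{k,J}$ be the maximal density of the martingale $4^k(X_{J^-+|J|t}-X_{J^-})$, $0\leqslant t\leqslant1$. At corresponding times it is at most $D^{3k}$. Hence
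\begin{align*}
\int_J\mathbf 1_{\{D_t^{3k}\leqslant\lambda\}}dt&\leqslant|J|\mathbf 1_{H_J}+|J|\mathbf 1_{\{D^k_{J^-}\leqslant5\lambda\}}\int_0^1\mathbf 1_{\{D_t^{k,J}\leqslant\lambda\}}dt,\\
|J|\mathbf 1_{\{D^k_{J^-}\leqslant5\lambda\}}&\leqslant|J|\mathbf 1_{H_J}+\int_J\mathbf 1_{\{D_t^k\leqslant25\lambda\}}dt.
\end{align*}
Conditioning on $\F_{J^-}$ and summing over $J$, we get
\[
F(\lambda,3k)\leqslant F(\lambda,k)F(25\lambda,k)+C4^{-k}.
\]
Each use of this inequality doubles the exponent of $\lambda/k$, and three uses finish the proof.
\end{proof}

\begin{lem}\label{sausage}
Let $H_t(z)$ be predictable, with $H_t(z)=0$ for $|z-X_t|>2^{-k}$ and $\int|H_t(z)|^2dz\leqslant L$. Then
\[
\E\int\Big|\int_0^1H_t(z)\otimes dX_t\Big|\,dz\leqslant C\sqrt{L/k}.
\]
\end{lem}

\begin{proof}
Let $2^n\leqslant k<2^{n+1}$. Let $a_t^0,\dots,a_t^{n+1}$ be the indicators that $D_t^k$ lies in $[0,1]$, $(1,2]$, \dots, $(2^{n-1},2^n]$, $(2^n,\infty)$ respectively. By Lemma \ref{recur}, and trivially for $p=n+1$, we have $\E\int a_t^p\,d[X]_t\leqslant C4^p/k^2$.

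For $p\geqslant1$, let $O_p$ be the set of $z$ with $\sup_uu^{-2}\mu_1(\mathbb D(z,u))>2^{p-3}$. By the Hardy--Littlewood inequality its area is at most $C2^{-p}$. Let $O_0=\mathbb D(0,1+\sup_t|X_t|)$, whose expected area is at most $C$. If $z\notin O_p$, then $a_t^pH_t(z)=0$ for all $t$, so its stochastic integral vanishes almost surely on this event. By the Cauchy--Schwarz inequality and the isometry,
\[
\E\int\Big|\int_0^1a_t^pH_t(z)\otimes dX_t\Big|\,dz\leqslant C2^{-p/2}\sqrt L\,2^p/k.
\]
Summing over $p\leqslant n+1$ gives the result.
\end{proof}

\begin{prop}\label{planar}
Let $S_j(f)=\sum_{I\in\D_j}f(X_{I^-})X_I$ for $f:\R^2\to\R$, and let $\cN_m=\sup_{\Lip f\leqslant1}|S_{2m}(f)-S_m(f)|$. Then $\E\cN_m\leqslant C$ and $\|\cN_m\|_{L^2}\leqslant Cm$.
\end{prop}

\begin{proof}
If $I',I''$ are the halves of $I$, then $|S_{j+1}(f)-S_j(f)|\leqslant\sum_{I\in\D_j}|X_{I'}||X_{I''}|$. The right side is bounded in $L^2$, which proves the second assertion. For the first we may thus assume $m\geqslant12$.

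Let $\eta=2^{-m}$ and $R=2^{-m/4}$, and let $f_u(x)$ be the average of $f$ over $\mathbb D(x,u)$. Replacing $f$ by $f_\eta$ changes $\cN_m$ by at most $2\eta\sum_{I\in\D_{2m}}|X_I|$, which has mean at most $2$. We claim that for $|x-y|\leqslant R$,
\[
f_\eta(x)-f_\eta(y)=\int\nabla f(z)\cdot\kappa(x,y;z)\,dz,
\]
where $\kappa$ does not depend on $f$, vanishes for $|z-y|>2R$, and satisfies $\int|\kappa|^2dz\leqslant Cm$. Indeed,
\[
\partial_uf_u(x)=\frac1{\pi u^3}\int_{\mathbb D(x,u)}\nabla f(z)\cdot(z-x)\,dz.
\]
So $f_\eta(x)-f_R(x)$ has a kernel bounded by $C/(|z-x|+\eta)$ on $\mathbb D(x,R)$, and similarly at $y$. Integration along the segment from $y$ to $x$ represents $f_R(x)-f_R(y)$ by a kernel bounded by $C/R$. This proves the claim.

Let $t'$ and $t''$ be the last dyadic points of levels $2m$ and $m$ strictly before $t$. Let $\sigma$ be the first time at which $|X_t-X_{t''}|\geqslant R$. By BDG with exponent $8$, $P(\sigma\leqslant1)\leqslant C2^{-m}$. This event contributes at most $Cm2^{-m/2}$ to $\E\cN_m$. On its complement,
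\[
|S_{2m}(f_\eta)-S_m(f_\eta)|\leqslant\int\Big|\int_0^1\mathbf 1_{\{t\leqslant\sigma\}}\kappa(X_{t'},X_{t''};z)\otimes dX_t\Big|\,dz
\]
for all $f$ at once, since the stochastic integral is a finite sum. The integrand vanishes for $|z-X_t|>3R$. Apply Lemma \ref{sausage} with $k=\lfloor m/4\rfloor-2$ and $L=Cm$.
\end{proof}

We return to $G$-Brownian motion. For $J\in\D_i$ put
\[
\cN_{J,m}=\sup_{\Lip f\leqslant1}\Big|\sum_{I\in\D_{i+2m}(J)}f(B_{I^-})B_I-\sum_{I\in\D_{i+m}(J)}f(B_{I^-})B_I\Big|.
\]

\begin{thm}\label{paths}
There is a Borel set $\mathcal E$ of capacity zero outside which the following hold. The path $B$ lies in a fixed $r$-dimensional subspace, $\langle B\rangle$ is Lipschitz, $\mathbf B^n$ converges as in Theorem \ref{lift}, and \eqref{A} is satisfied. If $r=2$, then moreover
\begin{equation}\label{B}
\sum_{J\in\D_i(U)}\cN_{J,m}\leqslant C(|U|+2^{-i/3})
\end{equation}
for all $m\geqslant1$, all $3m\leqslant i\leqslant6m$ and all intervals $U$.
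\end{thm}

\begin{proof}
All these conditions are Borel, and only \eqref{B} remains to be checked under each $P\in\mathcal P$. Proposition \ref{planar} and scaling give $\E[\cN_{J,m}|\F_{J^-}]\leqslant C|J|$ and $\|\cN_{J,m}\|_{L^2}\leqslant Cm|J|$. By Doob's inequality, some partial sum of the martingale differences $\cN_{J,m}-\E[\cN_{J,m}|\F_{J^-}]$, $J\in\D_i$, exceeds $2^{-i/3}$ in absolute value with probability at most $Cm^22^{-i/3}$. This is summable over the pairs $(m,i)$.
\end{proof}

\section{Uniqueness for RDEs Driven by $G$-Brownian Motion}

Throughout this section we fix a path outside $\mathcal E$, so the arguments are deterministic. The main step is a bound on the speed at which two solutions can separate.

\begin{prop}\label{stab}
Let $Y,\widetilde Y$ be dyadic solutions of \eqref{RDE} with $(b,h,V)\in\mathcal C_\omega$. There are $\delta,C>0$ with the following property. For every sufficiently large power of two $K$ with $\Lambda_K\leqslant K^2$, the function $\rho_t=(|Y_t-\widetilde Y_t|^2+2^{-2\delta K})^{1/2}$ satisfies
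\begin{equation}\label{logrho}
|\log\rho_t-\log\rho_s|\leqslant C\big(1+\Lambda_K(t-s)\big),\qquad0\leqslant s<t\leqslant1.
\end{equation}
\end{prop}

\begin{proof}
Choose $\delta\leqslant\beta/4$ which is admissible for both dyadic solutions. No constant below depends on $K$. By \eqref{A}, for $I\in\D_j$,
\[
|Y_I|+|\widetilde Y_I|\leqslant Cx_I\leqslant C\sqrt{(j+1)2^{-j}}\leqslant C2^{-j/3}.
\]
So both paths are $\frac13$-H\"older, and moving $s$ or $t$ by $2^{-K}$ changes $\log\rho$ by at most $C$. We may therefore assume that $U=[s,t]$ is a union of intervals of $\D_K$. It is the union of its maximal dyadic subintervals $J$. There are at most two of each level, so $\sum_J|B_J|\leqslant C$.

We shall repeatedly use the following recursion. Suppose that nonnegative numbers satisfy
\[
a_I\leqslant(1+C2^{-j/3})(a_{I'}+a_{I''})+e_{I'}+e_{I''}
\]
whenever $I',I''\in\D_j$ are the left and right halves of $I$. Then, for $J\in\D_i$ and $n\geqslant i$,
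\begin{equation}\label{rec}
a_J\leqslant C\sum_{I\in\D_n(J)}a_I+C\sum_{j=i+1}^n\sum_{I\in\D_j(J)}e_I.
\end{equation}

Let $Z=(Y-\widetilde Y,2^{-\delta K})\in\R^{N+1}$, so that $\rho=|Z|$, and let $\zeta=(Y,\widetilde Y,Z/\rho,\log\rho)$. Let $A_k(y,\tilde y)=\int_0^1DV_k(\tilde y+u(y-\tilde y))du$, extended by zero to an operator on $\R^{N+1}$. For $|\theta|=1$ define
\[
\Psi_k(y,\tilde y,\theta,\lambda)=\big(V_k(y),\ V_k(\tilde y),\ A_k\theta-\langle\theta,A_k\theta\rangle\theta,\ \langle\theta,A_k\theta\rangle\big).
\]
This is the velocity of $\zeta$ when $Y$ and $\widetilde Y$ move along $V_k$. The map $\Psi=(\Psi_1,\dots,\Psi_d)$ is bounded, $\omega$-continuous, Lipschitz in $\theta$, and independent of $\lambda$ and of $K$.

\medskip
(1) \emph{The case $r=1$.} We may take $d=1$, and then $\mathbb B_I=\frac12B_I^2$. The vector field $\Psi$ has a unique flow $\Phi_x$, obtained by solving first for $(y,\tilde y)$. For $I=[u,v]$ put $R_I=\zeta_v-\Phi_{B_I}(\zeta_u)$. If $I\in\D_K$, Taylor's formula for the flow $e^{xV}$ of $V$ gives
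\[
Y_v=e^{B_IV}Y_u+b(Y_u)|I|+h(Y_u)\langle B\rangle_I+O(|I|2^{-\delta K}),
\]
and similarly for $\widetilde Y$. Since $b,h$ are Lipschitz, $Z_v$ differs by $O(|I|\rho_u)$ from the vector produced by the flow, whose length is comparable to $\rho_u$. Thus $|R_I|\leqslant C|I|$ on $\D_K$.

If $w$ is the midpoint of $I$, the flow property gives
\[
R_I=R_{I''}+\Phi_{B_{I''}}(\zeta_w)-\Phi_{B_{I''}}(\zeta_w-R_{I'}).
\]
The $(y,\tilde y)$-component of $R_I$ obeys the recursion with $e_I=0$, so it is $O(|I|)$ at all levels up to $K$. Gronwall's inequality then yields
\[
|R_I|\leqslant(1+C|B_{I''}|)|R_{I'}|+|R_{I''}|+C\omega(|I''|)|B_{I''}|.
\]
Apply \eqref{rec} with $n=K$ to the maximal dyadic subintervals of $U$. Since $|B_I|\leqslant2^{j/2}x_I^2$ on $\D_j$, we obtain
\[
|\log\rho_t-\log\rho_s|\leqslant C+C\sum_{j\leqslant K}2^{-j/2}\ell_jq_j(U).
\]
Now \eqref{logrho} follows from \eqref{A} and \eqref{ell}.

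\medskip
(2) \emph{A bound for all $r\geqslant2$.} Here $\ell_K\leqslant\Lambda_K\leqslant K^2$. From now on put $R_I=\zeta_I-\Psi(\zeta_{I^-})B_I$. The functions $b$, $h$ and $DV\,V$ are $\omega$-continuous, and $\omega(|Y-\widetilde Y|)\leqslant2\ell_K\rho$ by \eqref{ell}. So for $I\in\D_K$,
\[
Z_I=\sum_kA_kZ_{I^-}B_I^k+O(\ell_Kx_I^2\rho_{I^-}).
\]
Since $\ell_Kx_I$ is small for large $K$, Taylor's formula for $Z/|Z|$ and $\log|Z|$ gives $|R_I|\leqslant C\ell_Kx_I^2$ on $\D_K$.

If $I$ has halves $I',I''\in\D_j$ and midpoint $w$, then
\[
R_I=R_{I'}+R_{I''}+(\Psi(\zeta_w)-\Psi(\zeta_{I^-}))B_{I''}.
\]
As $\omega(Cx_{I'})\leqslant C\ell_jx_{I'}$ and $\Psi$ is Lipschitz in $\theta$,
\begin{equation}\label{dPsi}
|\Psi(\zeta_w)-\Psi(\zeta_{I^-})|\leqslant C(\ell_jx_{I'}+|R_{I'}|).
\end{equation}
Hence \eqref{rec} applies with $a_I=|R_I|$ and $e_I=C\ell_jx_I^2$. Taking $n=K$, we get
\begin{equation}\label{crude}
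|R_J|\leqslant C\sum_{j=i}^K\ell_jq_j(J),\qquad J\in\D_i,\quad i\leqslant K.
\end{equation}
Sum over the maximal dyadic subintervals of $U$ and use \eqref{A} and \eqref{ell}. This bounds the left side of \eqref{logrho} by $C(1+K\ell_K|U|)$, and settles the case $r\geqslant3$.

\medskip
(3) \emph{The case $r=2$.} We first show that on short intervals $\Psi(\zeta)$ is close to a Lipschitz function of $B$. By \eqref{crude} and \eqref{A}, $|R_I|\leqslant CK^4|I|$ at all levels up to $K$. Let $J\in\D_i$ and $u\in J\cap2^{-K}\mathbb Z$. Write $[J^-,u]$ as a union of dyadic intervals of distinct levels. Summing over them, we obtain in turn
\begin{equation}\label{local}
\begin{gathered}
|\zeta_u-\zeta_{J^-}|\leqslant CK^4|J|^{1/2},\qquad|\Psi(\zeta_u)-\Psi(\zeta_{J^-})|\leqslant CK^6|J|^{1/2},\\
|\zeta_u-\zeta_{J^-}-\Psi(\zeta_{J^-})B_{J^-,u}|\leqslant CK^7|J|.
\end{gathered}
\end{equation}
Let $3m\leqslant i\leqslant6m$ and $j=i+2m\leqslant K$. By \eqref{ell} and inf-convolution, there is a globally defined $C\ell_j$-Lipschitz map $\Psi'$ with $|\Psi-\Psi'|\leqslant C\ell_j2^{-j}$. The function
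\[
f(x)=\Psi'\big(\zeta_{J^-}+\Psi(\zeta_{J^-})(x-B_{J^-})\big)
\]
is $C\ell_j$-Lipschitz, and $|\Psi(\zeta_u)-f(B_u)|\leqslant CK^9|J|$ for $u$ as above.

Put $T_l(J)=\sum_{I\in\D_l(J)}\Psi(\zeta_{I^-})B_I$. Since $\sum_{I\in\D_l}|B_I|\leqslant C2^{l/2}$ and $2^{-i+j/2}\leqslant2^{-m/2}$, \eqref{B} gives
\begin{equation}\label{step}
\sum_{J\in\D_i(U)}|T_{i+2m}(J)-T_{i+m}(J)|\leqslant C\ell_{i+2m}|U|+CK^92^{-m/2}.
\end{equation}

Let $m_0$ be the power of two in $[20\log_2K,40\log_2K)$, and put $n=3m_0$. By the first bound in \eqref{local}, we may assume that $U$ is a union of intervals of $\D_n$. For $J\in\D_n$,
\[
R_J=\big(T_{4m_0}(J)-T_n(J)\big)+\big(T_K(J)-T_{4m_0}(J)\big)+\sum_{I\in\D_K(J)}R_I.
\]
We sum the absolute values of the three terms over $J\in\D_n(U)$.

The last term contributes at most $C\ell_Kq_K(U)\leqslant C(1+\Lambda_K|U|)$.

For the middle term, use \eqref{step} with $m=m_0,2m_0,4m_0,\dots,K/8$ and $i=3m,4m,5m,6m$. These steps lead from level $4m_0$ to level $K$. Their total is at most $C|U|\sum_m\ell_{8m}+C\leqslant C(1+\Lambda_K|U|)$.

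By \eqref{dPsi}, the first term contributes at most $C\sum_{j\leqslant4m_0}\ell_jq_j(U)+CK^42^{-n/3}$. For large $K$, the sum defining $\Lambda_K$ has at least $\frac12\log_2K$ terms not smaller than $\ell_{4m_0}$. Hence $\sum_{j\leqslant4m_0}\ell_j\leqslant C\Lambda_K$, and so
\begin{equation}\label{low}
\sum_{j\leqslant4m_0}\ell_jq_j(U)\leqslant C(1+\Lambda_K|U|).
\end{equation}

Altogether, $\sum_{J\in\D_n(U)}|R_J|\leqslant C(1+\Lambda_K|U|)$. Apply \eqref{rec} with this $n$ to the maximal dyadic subintervals of $U$, and use \eqref{low} once more. This proves \eqref{logrho}.
\end{proof}

\begin{thm}\label{unique}
For every path outside $\mathcal E$ the following holds. For every modulus $\omega$ satisfying \eqref{crit}, every $(b,h,V)\in\mathcal C_\omega$ and every initial point, \eqref{RDE} has exactly one solution $Y$. It is also the only dyadic solution. The solutions $Y^n$ of the ordinary differential equations obtained by replacing $d\mathbf B$ with $dB^n$ converge uniformly to $Y$.
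\end{thm}

\begin{proof}
The $Y^n$ exist by Peano's theorem. By Lemma \ref{apriori}, their remainders are bounded by $C(t-s)^\theta$ uniformly in $n$. So they are equicontinuous, and every limit point is a solution. It remains to prove uniqueness of dyadic solutions.

Suppose that $Y_0=\widetilde Y_0$ but $Y\neq\widetilde Y$. For large $n$, let $\tau_n$ be the first time at which $|Y-\widetilde Y|=2^{-\delta2^{n-1}}$. Take $K=2^n$ in Proposition \ref{stab}. Between $\tau_{n+1}$ and $\tau_n$, the function $\log\rho$ increases by at least $\frac12(\delta K-1)\log2$. Hence
\[
\tau_n-\tau_{n+1}\geqslant c\,2^n/\Lambda_{2^n}
\]
for all large $n$ with $\Lambda_{2^n}\leqslant4^n$. The other values of $n$ contribute a finite amount to the series \eqref{dcrit}. Thus $\sum_n(\tau_n-\tau_{n+1})=\infty$, which is impossible.
\end{proof}

\section{SDEs and RDEs at the Threshold}

We now extend \cite[Theorem 5.2]{GQY} to the classes covered by Theorem \ref{unique}. Put $\hat h_{kl}=h_{kl}+\frac12DV_l\,V_k$, and consider the It\^o equation
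\begin{equation}\label{Ito}
dX_t=b(X_t)\,dt+\hat h(X_t)\,d\langle B\rangle_t+V(X_t)\,dB_t,\qquad X_0=x.
\end{equation}

\begin{thm}\label{SDE}
Assume \eqref{crit}. Let $(b,h,V)\in\mathcal C_\omega$, and let $Y$ be the solution of \eqref{RDE} starting at $x$. Under every $P\in\mathcal P$, the process $Y$ solves \eqref{Ito}, and every continuous adapted solution of \eqref{Ito} is indistinguishable from $Y$.
\end{thm}

\begin{proof}
The approximations $Y^n$ are unique. For $r=1$ the coefficients are Lipschitz. For $r\geqslant2$ we have $\Lambda_K\geqslant\ell_K$, so \eqref{dcrit} implies Osgood's condition $\int_0du/\omega(u)=\infty$. Hence $Y_t^n$ is $\F_t$-measurable for $t\in2^{-n}\mathbb Z$, and $Y$ is adapted.

As in \cite{GQY}, sum \eqref{rem} over $I\in\D_j([0,t])$ and insert the formula for $\mathbb B$ from Theorem \ref{lift}. The sum of the remainders tends to zero by Lemma \ref{apriori}. The terms $(DV\,V)(Y_{I^-})\int_IB_{I^-,u}\otimes dB_u$ are orthogonal, so their sum has $L^2$ norm $O(2^{-j/2})$. The other sums converge in probability to the integrals in \eqref{Ito}.

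Conversely, let $X$ solve \eqref{Ito}. Its remainder on $I=[s,t]$ is
\begin{multline*}
\cR_I=\int_I(b(X_u)-b(X_s))\,du+\int_I(\hat h(X_u)-\hat h(X_s))\,d\langle B\rangle_u\\
+\int_I\big(V(X_u)-V(X_s)-(DV\,V)(X_s)B_{s,u}\big)\,dB_u.
\end{multline*}
By BDG, $X_{s,u}=O(|I|^{1/2})$ and $X_{s,u}-V(X_s)B_{s,u}=O(|I|)$ in every $L^q(P)$. It follows that $\|\cR_I\|_{L^q}\leqslant C_q|I|^{1+\beta/2}$. By the Borel--Cantelli lemma, $X$ is almost surely a dyadic solution with $\delta=\beta/4$. Theorem \ref{unique} gives $X=Y$.
\end{proof}

\begin{rem}
For $r\geqslant2$, the passage between $h$ and $\hat h$ preserves $\mathcal C_\omega$. So the theorem applies to every $G$-SDE in the sense of Peng with bounded Lipschitz coefficients and $\omega$-continuous $DV$. Its solution coincides quasi-surely with the solution of the corrected RDE.
\end{rem}

\section{Failure of Uniqueness below the Threshold}

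In this section we show that \eqref{crit} is necessary. Fix $\Gamma\in\Sigma$ of rank $r$ and work under $P_\Gamma$. A suitable linear image $W$ of $B$ is then a standard Brownian motion of dimension $r\wedge3$, and an equation driven by $W$ is an equation driven by $B$. Put
\[
\xi_t=(t,W_t)\quad(r\leqslant2),\qquad\xi_t=W_t\quad(r\geqslant3).
\]
Integrals against $\circ\,dW$ are rough integrals, so the integrand may be chosen after the path. For a deterministic integrand they agree almost surely with Stratonovich integrals. We look for functions $g$ such that the solution of $dz=z\,g(\xi)\circ dW$ grows as fast as Proposition \ref{stab} allows.

\begin{prop}\label{forms}
Almost surely, the following holds for every modulus with $\Lambda_K\to\infty$. There are $c,C>0$ such that, for all large $n$ and all intervals $U\subset[0,1]$, there is a smooth function $g=g_{n,U}$ with values in $\R^{r\wedge3}$ and with these properties.

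\textup{(a)} $|g(x)-g(y)|\leqslant C\omega(|x-y|)$ and $\|D^2g\|_\infty\leqslant e^{C2^n}$.

\textup{(b)} $\int_t^1g(\xi)\circ dW\geqslant c\Lambda_{2^n}|U\cap[t,1]|-1$ for all $t\in[0,1]$.

\textup{(c)} The path $\xi$ meets the support of $g$ only at times in the interior of $U$. If $n\neq n'$ and $U,U'$ have disjoint interiors, then $g_{n,U}$ and $g_{n',U'}$ have disjoint supports.
\end{prop}

Each of the three cases needs its own construction. Fix a nonzero $\vartheta\in C_c^\infty((0,1))$ with $0\leqslant\vartheta\leqslant1$ and $\vartheta(t)=\vartheta(1-t)$.

\subsection{Rank One}

Let $f_j(t)=\sum_{I\in\D_j(U)}\pm\vartheta(2^j(t-I^-))$, with signs chosen so that each summand has a nonnegative integral against $dW$. As $I$ runs over $\D_j$, these integrals are independent and distributed as $2^{-j/2}$ times the absolute value of a fixed Gaussian variable. By Kolmogorov's inequality and the Borel--Cantelli lemma, for large $j$ all their partial sums are within $j$ of their means. Incomplete intervals contribute $O(1)$. Hence, for all $U$ and $t$,
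\[
\int_t^1f_j\,dW\geqslant c2^{j/2}|U\cap[t,1]|-Cj.
\]
Choose $j_0$ so that this holds for $j\geqslant j_0$ and $C\sum_{j\geqslant j_0}j\omega(2^{-j})\leqslant1$.

Put $a_j=2^{-j/2}\ell_j$. Let $\mathcal J$ be the set of $j\in[j_0,2^n]$ such that $a_j\geqslant2^{-|i-j|/4}a_i$ for all $i\in[j_0,2^n]$. Given $i$, any $j$ which maximizes $2^{-|i-j|/4}a_j$ belongs to $\mathcal J$ and satisfies $a_i\leqslant2^{-|i-j|/4}a_j$. Therefore $\sum_{j\in\mathcal J}a_j\geqslant c\Lambda_{2^n}$ for large $n$. So
\[
g=\sum_{j\in\mathcal J}\omega(2^{-j})f_j
\]
satisfies (b) and (c). For $i<j$ in $\mathcal J$, we have $\omega(2^{-j})\leqslant2^{-(j-i)/4}\omega(2^{-i})$ and $\ell_i\leqslant2^{-(j-i)/4}\ell_j$. Thus $\sum_{j\in\mathcal J}\min(\omega(2^{-j}),\ell_ju)\leqslant C\omega(u)$, which gives (a).

\subsection{Rank at Least Three}

Here we add bumps at $2^n$ successive scales. Transience isolates the bumps from the rest of the path, and a choice of signs prevents their gradients from accumulating.

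\emph{A model.} Let $\gamma:[0,1]\to\R^3$ be the closed polygon with successive vertices
\begin{gather*}
0,\ (0,-1,3),\ (2,-1,3),\ (2,1,3),\ (0,1,3),\\
(0,1,-3),\ (2,1,-3),\ (2,-1,-3),\ (0,-1,-3),\ 0.
\end{gather*}
Let $\phi$ be smooth, zero on $(-\infty,1]$ and positive on $(1,\infty)$, with $0\leqslant\phi'\leqslant\frac12$. Let $\chi_\pm\in C_c^\infty(\{\pm x_3>1\})$ be equal to $1$ on $[-1,3]\times[-2,2]\times(\pm[2,4])$. Put $\psi_\pm(x)=\pm\phi(x_1)\chi_\pm(x)$. Then
\begin{equation}\label{model}
\nabla\psi_\pm\in\pm[0,\tfrac12]e_1\quad\text{within distance $\tfrac12$ of $\gamma$}.
\end{equation}
For both signs, $\int_0^u\psi_\pm(\gamma)\,d\gamma^2$ increases from $0$ to $2\phi(2)$. Let $\mathcal K\subset\{x_1\geqslant\frac34\}$ be the closed $\frac14$-neighbourhood of the supports of $\psi_\pm$.

\emph{Good blocks.} Let $A\geqslant2^{14}$ be a power of two, to be fixed below, and let $\varrho_j=A^{-j}$. A $j$-block is a dyadic interval $I$ of length $\varrho_j^2$. Extend $W$ to a two-sided Brownian motion, and put $w_u=(W_{I^-+u|I|}-W_{I^-})/\varrho_j$. Call $I$ \emph{good} if:

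(i) $|w_u-\gamma_u|<\frac14$ for $u\in[0,1]$;

(ii) for both signs, $\int_0^1\psi_\pm(w)\circ dw^2\geqslant\phi(2)$ and $|\int_u^1\psi_\pm(w)\circ dw^2|\leqslant3\phi(2)$ for $u\in[0,1]$;

(iii) $w_u\notin\mathcal K$ for $u\notin(0,1)$.

By the support theorem \cite{SV}, (i) and (ii) hold together with positive probability. Given the path on $I$, (iii) then has probability bounded below, by transience. So a block is good with a probability $p>0$ which does not depend on $I$, $j$ or $A$.

Let $M=\varrho_j^{-2}$ be the number of $j$-blocks. Brownian motion in $\R^3$ visits $\mathcal K$ after time $T$ with probability $O(T^{-1/2})$. So restricting (iii) to $|u|\leqslant M^{1/2}$ changes the event by probability $O(M^{-1/4})$. The restricted events are independent for blocks more than $2M^{1/2}$ places apart. Hence the number of good blocks in any interval has variance at most $CM^{7/4}$. By Chebyshev's inequality, the probability that some interval of $\D_{2j}$ contains fewer than $\frac p2M4^{-j}$ good $j$-blocks is at most $C64^jA^{-j/2}$. This is summable. Thus almost surely, for all large $j$ and all intervals $U$,
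\begin{equation}\label{count}
\varrho_j^2\,\#\{\text{good $j$-blocks in }U\}\geqslant\tfrac p2|U|-4^{-j}.
\end{equation}
Below, (iii) is used only for times in $[0,1]$, so the extension of $W$ plays no further role.

\emph{Choice of signs.} For $2^n<j\leqslant2^{n+1}$ put
\[
f_j(x)=\sum_I\varrho_j\,\psi_{\sigma(I)}\big((x-W_{I^-})/\varrho_j\big),\qquad g_j=\sum_{2^n<i\leqslant j}f_i.
\]
Here $I$ runs over the good $j$-blocks in $U$, and $\sigma(I)$ is $-$ if $\partial_1g_{j-1}(W_{I^-})\geqslant0$ and $+$ otherwise. During a good block the path visits the rescaled support of $\psi_+$. By (iii), the points so visited in different blocks are $\varrho_j/4$ apart. The summands therefore have bounded overlap. Hence $\|D^kf_j\|_\infty\leqslant C\varrho_j^{1-k}$ for $k\leqslant2$, and $f_j$ is supported within $C\varrho_j$ of $W(U)$, with $C$ independent of $A$.

Let $O_j$ be the open $\varrho_j/4$-neighbourhood of $W([0,1])$. We claim that, for large $A$,
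\[
\nabla g_j\in[-1,1]e_1\quad\text{on }O_j.
\]
Assume this for $j-1$. Let $x$ lie in the support of the summand of $f_j$ indexed by $I$, and let $|x-W_t|<\varrho_j/4$. By (iii), $t$ is in the interior of $I$, so $I$ is unique. By (i) and \eqref{model}, $\nabla f_j(x)\in\sigma(I)[0,\frac12]e_1$. Moreover,
\[
|\partial_1g_{j-1}(x)-\partial_1g_{j-1}(W_{I^-})|\leqslant C/A\leqslant\tfrac12.
\]
If $\sigma(I)=-$, we are therefore adding a number in $[-\frac12,0]$ to a number in $[-\frac12,1]$. The other sign is symmetric, and the claim follows.

For an arbitrary $x$, let $j$ be the last index with $x\in O_j$, or $j=2^n$ if there is none. Then $|\nabla g_j(x)|\leqslant1$ and $|\nabla f_{j+1}(x)|\leqslant C$. For large $A$, all later $f_i$ vanish near $x$. Thus $g_{2^{n+1}}$ is $C$-Lipschitz, and it is bounded by $C2^{-2^n}$. Put
\[
g=\ell_{2^n}\,g_{2^{n+1}}\,e_2.
\]
Since $\ell_k\min(u,2^{-k})\leqslant\omega(u)$, property (a) holds. By (ii), (iii) and \eqref{count},
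\[
\int_t^1f_j(W)\circ dW^2\geqslant c|U\cap[t,1]|-C4^{-j}.
\]
Summing over $j$ and using $\ell_{2^n}\leqslant2^{2^n}$ gives (b). Property (c) follows from (iii), because $C\varrho_{j'}<\varrho_j/4$ for $j'>j$.

\subsection{Rank Two}

In the plane we gain a fixed amount from each band of scales between $2^{-K}$ and $2^{-CK}$. We first treat one band by duality, and then combine many bands under a common Lipschitz bound. Matrices carry the Frobenius norm, and $v:w$ is the corresponding inner product.

\begin{lem}\label{band}
There is $c>0$ such that almost surely the following holds for all large integers $K$. For every $J\in\D_K$ and every $2\times2$ matrix $v$ with $|v|\leqslant1$, there is a smooth $\R^2$-valued function $\psi(t,x)$, compactly supported in $\operatorname{int}J\times\mathbb D(W_{J^-},2^{-K/3})$, such that
\[
|\psi|+|\partial_t\psi|\leqslant2^{-K},\qquad|\nabla_x\psi|\leqslant1,\qquad|D^2\psi|\leqslant2^{6K},
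\]
\[
(1-|v|^2)\int_J\psi(\xi_t)\circ dW_t-2\int_Jv:\nabla_x\psi(\xi_t)\,dt\geqslant c|J|.
\]
\end{lem}

\begin{proof}
Let $\varphi$ be a smooth radial probability density supported in the unit disc. Put $\varphi_j=4^j\varphi(2^j\cdot)$ and $\kappa=\varphi_{4K}-\varphi_{3K}$. Let $\mathcal G$ be the set of functions $\kappa*f$ with $f:\R^2\to\R^2$ and $|\nabla f|\leqslant1$. Its elements satisfy $|\psi|\leqslant C2^{-3K}$, $|\nabla\psi|\leqslant2$ and $|D^2\psi|\leqslant C2^{4K}$. Consider the linear functionals
\[
T(\psi)=\int_0^1\vartheta(t)\psi(W_t)\circ dW_t,\qquad R_v(\psi)=\int_0^1\vartheta(t)\,v:\nabla\psi(W_t)\,dt,
\]
and let $\|\cdot\|$ denote the supremum over $\mathcal G$.

(1) We show that $\E\|T\|\geqslant c$ and $\E\|R_{\rm Id}\|\geqslant c$. Either functional has the form $\kappa*f\mapsto\int f\cdot S\,dx$, with a random $S\in C_c^\infty(\R^2;\R^2)$. Let $\cN$ be its norm. By the Hahn--Banach and Riesz theorems, $S=\operatorname{div}\sigma$ for a matrix-valued measure $\sigma$ of mass at most $C\cN$. Thus $\Delta^{-1}\operatorname{curl}S$ and $\Delta^{-1}\operatorname{div}S$ are sums of second order Riesz transforms of $\sigma$. Apply the weak type inequality \cite[Chapter II]{Stein} to mollifications of $\sigma$. It shows that both functions have weak $L^1$ norm at most $C\cN$. If $\Theta$ is one of them, then for every $L>0$,
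\begin{equation}\label{interp}
\int\Theta^2\,dx\leqslant C\cN L+L^{-2}\int\Theta^4\,dx.
\end{equation}

Let $Q$ be the compactly supported radial solution of $\Delta Q=\kappa$. Then
\[
|\nabla Q(x)|=\frac1{2\pi|x|}\Big|\int_{\mathbb D(0,|x|)}\kappa\Big|.
\]
This vanishes for $|x|\geqslant2^{-3K}$, is at most $C/(|x|+2^{-4K})$, and is at least $c/|x|$ for $2^{-4K}\leqslant|x|\leqslant c2^{-3K}$. In particular $cK\leqslant\int|\nabla Q|^2\leqslant CK$, and $Q\to0$ in $L^2$ and in $L^4$.

We take the curl for $T$ and the divergence for $R_{\rm Id}$. Up to sign, the two functions $\Theta$ are
\[
\int_0^1\vartheta\,\nabla^\perp Q(W_t-x)\cdot dW_t
\]
and
\[
\int_0^1\vartheta\,\kappa(W_t-x)\,dt=-2\int_0^1\vartheta\,\nabla Q(W_t-x)\cdot dW_t-2\int_0^1\vartheta'\,Q(W_t-x)\,dt.
\]
The stochastic integrals here are It\^o integrals; the first needs no correction because $\nabla^\perp Q$ is divergence free. The last term tends to zero in $L^2(dx)$ and $L^4(dx)$, uniformly in the path. The isometry gives $\E\int\Theta^2\geqslant cK$ in both cases. Moreover,
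\[
\sup_y\E\int_0^1|\nabla Q(W_t+y)|^2dt\leqslant C\sup_y\int|\nabla Q(x)|^2\Big(1+\log^+\frac1{|x-y|}\Big)dx\leqslant CK^2.
\]
By the Markov property, $\int\E(\int_0^1|\nabla Q(W_t-x)|^2dt)^2dx\leqslant CK^3$. Hence $\E\int\Theta^4\leqslant CK^3$ by BDG. Taking expectations in \eqref{interp}, with $L$ a large multiple of $K$, gives $\E\cN\geqslant c$.

(2) Put $N(v)=\|(1-|v|^2)T-2R_v\|$. Replacing $W_t$ by $W_{1-t}-W_1$ changes the sign of $T$ and preserves $R_v$, up to a translation under which $\mathcal G$ is invariant. So $N(v)$ has the law of $\|(1-|v|^2)T+2R_v\|$. By the triangle inequality,
\[
\E N(v)\geqslant\max\big((1-|v|^2)\E\|T\|,\ 2\E\|R_v\|\big).
\]
Let $a=\E\|R_{e_1\otimes e_1}\|$. Rotation invariance gives $\E\|R_{\rm Id}\|\leqslant2a$. Testing with functions that have only one nonzero component, it also gives $\E\|R_v\|\geqslant a|v|/\sqrt2$. Hence $\E N(v)\geqslant c$ for all $|v|\leqslant1$.

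(3) By \eqref{roughint} with $\eta=1/32$, the variable $\|T\|$ has $L^q$ norm $O(2^{K/8})$ for every $q$. The function $N$ and its Lipschitz constant are at most $C(1+\|T\|)$. Divide $J$ into $2^K$ intervals $I$ of length $4^{-K}$. Brownian scaling on these intervals gives independent copies $N_I$ of $N$. For fixed $v$, their average differs from $\E N(v)$ by $O(2^{-3K/8})$ in every $L^q$. Take $q$ large and use a union bound over $J\in\D_K$ and over a $2^{-K}$-net of matrices. Almost surely, for large $K$, the average is then at least $c/2$ for all $J$ and $v$.

On each $I$ choose $\psi_I\in\mathcal G$ achieving at least $\frac12N_I(v)$, and form
\[
\frac13\sum_I2^{-K}\vartheta\big(4^K(t-I^-)\big)\,\psi_I\big(2^K(x-W_{I^-})\big).
\]
Multiply by a smooth cutoff at scale $2^{-K/3}$, equal to $1$ on $\mathbb D(W_{J^-},2^{-K/3-1})$. For large $K$ this disc contains $W(J)$, so the integrals do not change. The resulting function has all the required properties.
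\end{proof}

\begin{lem}\label{many}
Almost surely the following holds for all large $K_1$. Let $m\geqslant1$ and $K_i=32^{i-1}K_1$, and let $U$ be an interval. There is a smooth $g$, supported in $\operatorname{int}U\times\R^2$, with $|g|\leqslant2^{1-K_1}$, $\Lip g\leqslant2$, $|D^2g|\leqslant2^{6K_m+1}$ and
\[
\int_t^1g(\xi)\circ dW\geqslant cm|U\cap[t,1]|-C2^{-K_1/4},\qquad t\in[0,1].
\]
\end{lem}

\begin{proof}
We use the barrier $H(v)=\log(1-|v|^2)\leqslant0$ to keep the gradient in the unit ball. Let $\varepsilon>0$ be a small constant. Put $g_0=0$ and
\[
g_i=g_{i-1}+\varepsilon\sum_{J\in\D_{K_i}(U)}s_J\psi_J.
\]
Here $v_J=\nabla_xg_{i-1}(\xi_{J^-})$ and $s_J=1-|v_J|^2$, and $\psi_J$ is given by Lemma \ref{band} for $J$ and $v_J$.

We check by induction that $1-|\nabla_xg_i|^2\geqslant2^{-i}$ everywhere. On the support of $\psi_J$ we have $|\nabla_xg_{i-1}-v_J|\leqslant\varepsilon^2s_J$. For $i=1$ the left side is zero. For $i\geqslant2$ it is at most $C2^{6K_{i-1}-K_i/3}\leqslant\varepsilon^22^{-i}$, provided $K_1$ is large. Now, with $s=1-|v|^2$,
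\[
H(v+w)=H(v)-2\,v:w/s+O(|w|^2/s^2)\qquad\text{for }|w|\leqslant s/8.
\]
Therefore, on the support of $\psi_J$,
\begin{equation}\label{barrier}
H(\nabla_xg_i)-H(\nabla_xg_{i-1})=-2\varepsilon\,v_J:\nabla_x\psi_J+O(\varepsilon^2).
\end{equation}
For small $\varepsilon$ this is at least $-\log2$, which completes the induction. The stated bounds on $g=g_m$ and its derivatives follow.

Consider
\[
\mathcal B_i(t)=\int_t^1g_i(\xi_u)\circ dW_u+\int_t^1H(\nabla_xg_i(\xi_u))\,du.
\]
By \eqref{barrier} and Lemma \ref{band}, each $J\subset U\cap[t,1]$ contributes at least $(c\varepsilon-C\varepsilon^2)|J|$ to $\mathcal B_i(t)-\mathcal B_{i-1}(t)$. Fix $\varepsilon$ so that this is positive. The interval containing $t$ contributes at least $-C2^{-K_i/4}$, by \eqref{roughint} with $\eta=1/100$. Thus
\[
\mathcal B_i(t)-\mathcal B_{i-1}(t)\geqslant c|U\cap[t,1]|-C2^{-K_i/4}.
\]
Sum over $i$, and use $\mathcal B_0=0$ and $H\leqslant0$.
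\end{proof}

We can now finish the proof of Proposition \ref{forms} for $r=2$. Fix a large power of two $K_*$. Divide the numbers $K=32^iK_*\leqslant2^{n+8}$, $i\geqslant0$, into runs according to the integer $p$ with $2^p\leqslant\ell_{K/8}<2^{p+1}$. Let $k_p$ be the first number of a nonempty run, and let $g^{[p]}$ be the function which Lemma \ref{many} gives for that run. Put
\[
g=\sum_p2^pg^{[p]}.
\]
Since $2^p\leqslant2^{k_p/8}$, the error terms add up to at most $1$ when $K_*$ is large. By monotonicity of $\ell$, we have $\sum_K\ell_{K/8}\geqslant\frac15\Lambda_{2^n}-C$. This proves (b), and (c) is clear.

For (a), let $u=|x-y|\leqslant1$. The runs with $2^{-k_p/8}\geqslant u$ have $2^p\leqslant\omega(u)/u$, so together they contribute at most $4\omega(u)$ to $|g(x)-g(y)|$. For the other runs we use $|2^pg^{[p]}|\leqslant2^{-k_p/8}$, and they contribute at most $Cu\leqslant C\omega(u)$. The case $u>1$ follows from the boundedness of $g$. The bound on $D^2g$ follows from Lemma \ref{many}. \qed

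\subsection{The Exact Criterion}

We use the Whitney--Glaeser extension theorem (\cite{Glaeser}, \cite[Chapter VI]{Stein}) in the following form. Suppose that bounded functions $F,F'$ on a bounded set $E\subset\R^N$ satisfy
\begin{equation}\label{whitney}
|F'(p)-F'(q)|\leqslant C\omega(u),\qquad|F(p)-F(q)-F'(q)(p-q)|\leqslant Cu\,\omega(u),
\end{equation}
where $u=|p-q|$. Then $F$ has a compactly supported $C^1$ extension whose derivative is $\omega$-continuous and equals $F'$ on $E$.

\begin{thm}\label{main}
Let $\omega$ be a modulus. Uniqueness holds quasi-surely for all equations of class $\mathcal C_\omega$ simultaneously if and only if \eqref{crit} holds.

More precisely, suppose that \eqref{crit} fails. Then, for every path in a Borel set of capacity one, there is $(b,h,V)\in\mathcal C_\omega$ on $\R^N$, $N\leqslant4$, such that \eqref{RDE} has a continuum of solutions starting at the origin. One may take $h=0$ and $b$ constant, with $b=0$ if $r\geqslant3$.
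\end{thm}

\begin{proof}
Sufficiency is Theorem \ref{unique}. Suppose that $\sum_n2^n/\Lambda_{2^n}<\infty$. Fix a path for which Proposition \ref{forms} holds. Such paths have $P_\Gamma$-probability one.

Write the second bound in (a) as $e^{a2^n}$. With the constant $c$ from (b), put
\[
t_n=\sum_{i\geqslant n}\frac{a2^i+1}{c\Lambda_{2^i}},\qquad U_n=[t_{n+1},t_n],\qquad n\geqslant n_0,
\]
where $n_0$ is large. By (b), we may multiply $g_{n,U_n}$ by a number in $(0,1]$ to obtain $g_n$ with $\int_{U_n}g_n(\xi)\circ dW=a2^n$. Define $z_0=0$ and
\[
z_t=\exp\Big(-a2^{n_0}-\sum_{n\geqslant n_0}\int_t^1g_n(\xi)\circ dW\Big),\qquad t>0.
\]
By (c) the sum is finite for each $t>0$. We have $z_{t_n}=e^{-a2^n}$, and (b) gives $z_t\leqslant e^{1-a2^n}$ on $U_n$. In particular $z$ is continuous at $0$.

Let $g^{(n)}=\sum_{i=n_0}^ng_i$. The supports of the $g_i$ are disjoint. So the $g^{(n)}$ are $\omega$-continuous with a common constant, and $\|D^2g^{(n)}\|_\infty\leqslant e^{a2^n}$. Taylor's formula then gives
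\begin{equation}\label{grad}
u\,\|Dg^{(n)}\|_\infty\leqslant C\omega(u)\qquad\text{for }0\leqslant u\leqslant2e^{1-a2^n}.
\end{equation}
Let $g=\sum_ig_i$ and $g'=\sum_iDg_i$ pointwise. On the set
\[
E=\{(\xi_t,\lambda z_t):\ 0<t\leqslant1,\ 0\leqslant\lambda\leqslant1\}
\]
define $F(x,z)=z\,g(x)$ and $F'(x,z)=(z\,g'(x),g(x))$. Say that $(\xi_t,\lambda z_t)$ has index $n$ if $t\in U_n$, and index $n_0$ if $t\geqslant t_{n_0}$. At a point $(x,z)$ of index $n$ we have $z\leqslant e^{1-a2^n}$. By (c), at such a point $(g,g')$ agrees with $(g^{(m)},Dg^{(m)})$ for every $m\geqslant n$.

We verify \eqref{whitney} for $p=(x,z)$ and $q=(\bar x,\bar z)$. Note that
\[
F(p)-F(q)-F'(q)(p-q)=z\,(g(x)-g(\bar x))-\bar z\,g'(\bar x)(x-\bar x).
\]
If $u\geqslant\frac12\max(z,\bar z)$, then \eqref{grad} gives $|z\,g'(x)|+|\bar z\,g'(\bar x)|\leqslant C\omega(u)$, and both inequalities follow. Otherwise, let $n$ be the larger of the two indices. Then $u$, $z$ and $\bar z$ are all at most $2e^{1-a2^n}$, and we may replace $g$ by $g^{(n)}$. Hence
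\[
|z\,g'(x)-\bar z\,g'(\bar x)|\leqslant u\|Dg^{(n)}\|_\infty+\bar z\,u\|D^2g^{(n)}\|_\infty\leqslant C\omega(u).
\]
The Taylor remainder above is at most $u|g(x)-g(\bar x)|+\bar z\,u^2\|D^2g^{(n)}\|_\infty\leqslant Cu\,\omega(u)$.

Extend $F$ by the Whitney--Glaeser theorem, and consider the system
\[
dx_t=d\xi_t,\qquad dy_t=F(x_t,y_t)\circ dW_t,\qquad(x_0,y_0)=0.
\]
It has the form \eqref{RDE}, with coefficients as in the statement. On $[t_{n+1},1]$, the path $(\xi_t,\lambda z_t)$ solves the same system with the smooth coefficient $y\,g^{(n)}(x)$ in place of $F$, by the chain rule for geometric rough paths. The remainder \eqref{rem} involves only the values of the coefficient and of its derivative along the path, and these agree for the two systems. So $(\xi_t,\lambda z_t)$ solves our system on each $[t_{n+1},1]$. The bound of Lemma \ref{apriori} does not depend on $n$, and it extends to $[0,1]$ by continuity. Thus every $\lambda\in[0,1]$ gives a solution starting at the origin.
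\end{proof}

\begin{rem}
Since the drifts in the counterexamples are constant, \eqref{crit} is the exact condition on $V$ even when $b$ and $h$ are required to be smooth. The choice $\Sigma=\{I_d\}$ gives the criterion for classical Brownian motion, with $r=d$. For a general $G$, covariance uncertainty therefore costs no regularity: the threshold is that of Brownian motion in the subspace where $B$ lives.
\end{rem}

\end{document}
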